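\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\fH}{\mathfrak H}
\newcommand{\sM}{\mathscr M}
\newcommand{\sS}{\mathscr S}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
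\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Soliton formation in the attractive Bose gas\\ at positive temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the canonical Gibbs state of $N$ bosons on a $d$-dimensional torus in the thermodynamic limit, with an attractive pair potential of strength $g/N$. In one dimension the potential may be a delta function, which gives the attractive Lieb--Liniger model. We compute the limiting free energy in every dimension and prove that there is a first-order phase transition along a curve $g=g_c(T)$. Above the curve, a positive fraction of the particles condenses into a single Hartree soliton, and the others form an ideal gas with no condensate. Below the curve there is no soliton, and for $d\ge3$ the Gibbs state approaches the ideal one in trace norm. For the Lieb--Liniger model this proves the liquid--gas transition predicted by Herzog, Olshanii and Castin and by Weiss, and extends it to all densities. For $d\ge 3$ it shows that, for a range of couplings, Bose--Einstein condensation appears and then disappears as the gas is cooled. The proofs do not use integrability.
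\end{abstract}

\section{Introduction and main results}\label{sec:intro}

Bosons which attract each other can bind into a bright soliton, a bound state of macroscopically many particles whose profile solves a focusing nonlinear Schr\"odinger equation. At zero temperature this is well understood \cite{McG,LNR}. At positive temperature the binding energy competes with the entropy of the gas. Herzog, Olshanii and Castin \cite{HOC} and Weiss \cite{Weiss} predicted, from an approximate description of the spectrum, that in one dimension this competition produces a first-order phase transition. In this article we prove the prediction for the true Hamiltonian, and we determine the phase diagram in every dimension and at every density.

We work on the torus $\Lambda=\R^d/L\Z^d$ with $N=\rho L^d$ particles. The density $\rho>0$ is fixed and $N\to\infty$, unless stated otherwise. Throughout, we assume that
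\begin{center}
either $v\in C_c(\R^d)$ is even, nonnegative and not identically zero, or $d=1$ and $v=\delta$.
\end{center}
For $g\ge0$, consider on $\fH_N=L^2_{\rm sym}(\Lambda^N)$ the Hamiltonian
\begin{equation}\label{eq:H}
H_N=K-gV_N,\qquad K=\sum_{i}-\Delta_{x_i},\qquad V_N=\frac1N\sum_{i<j}v(x_i-x_j).
\end{equation}
The factor $1/N$ makes the energy of a soliton extensive. Our object of study is the \textbf{Gibbs state} at temperature $T=1/\beta>0$,
\[
\Gamma_N=e^{-\beta H_N}/Z_N(g),\qquad Z_N(g)=\tr e^{-\beta H_N}.
\]
We write $\Gamma_N^0$ for the Gibbs state at $g=0$, and $\gamma_N$ for the one-body density matrix of $\Gamma_N$, normalized to have trace $N$. There is \textbf{Bose--Einstein condensation} (BEC) if the largest eigenvalue $\|\gamma_N\|$ is of order $N$.

The critical density of the ideal gas is $\rho_c=\zeta(d/2)(T/4\pi)^{d/2}$ for $d\ge3$, and $\rho_c=\infty$ for $d\le2$. Its chemical potential $\mu_T(r)$ at density $r$ vanishes for $r\ge\rho_c$. For $r<\rho_c$ it is the negative solution of
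\begin{equation}\label{eq:mu}
(T/4\pi)^{d/2}\Li_{d/2}(e^{\beta\mu})=r,\qquad \Li_s(z)=\sum_{j\ge1}z^jj^{-s}.
\end{equation}
A soliton containing a fraction $a\in[0,1]$ of the particles has energy $Ne(a)$, where
\[
e(a)=\inf\{\cE(u):u\in H^1(\R^d),\ \|u\|_2^2=a\},\qquad \cE(u)=\|\nabla u\|_2^2-\frac g2D(|u|^2),
\]
and $D(\varrho)=\iint v(x-y)\varrho(x)\varrho(y)\,dx\,dy$. Define
\begin{equation}\label{eq:F}
F(a)=e(a)+G_T(a),\qquad G_T(a)=\int_0^a|\mu_T(\rho(1-t))|\,dt.
\end{equation}
Let $F_{\min}=F_{\min}(g,T)$ be the minimum of $F$ on $[0,1]$, and let $\sM$ be the set of minimizers.

For $f\in L^2(\R^d)$ with compact support, let $W(f)=e^{i\Phi(f)}$ be the Weyl operator, where $\Phi(f)=b(f)+b^*(f)$ is the sum of the annihilation and creation operators. We say that $\Gamma_N$ \textbf{converges locally} to a state $\omega$ if $\tr\Gamma_NW(f)\to\omega(W(f))$ for all such $f$. For $0<r<\rho_c$, the ideal gas at density $r$ is the state
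\[
\omega_r(W(f))=\exp\Big(-\tfrac12\|f\|_2^2-\big\la f,(e^{\beta(-\Delta-\mu_T(r))}-1)^{-1}f\big\ra\Big).
\]

\begin{thm}\label{thm:main}
Fix $d\ge1$, $v$ and $\rho$. There is a continuous, strictly increasing function $g_c:(0,\infty)\to(0,\infty)$ with the following properties.
\begin{enumerate}[a.]
\item For all $g$ and $T$,
\[
\lim_{N\to\infty}-\frac TN\log\frac{Z_N(g)}{Z_N(0)}=F_{\min},
\]
and $F_{\min}<0$ if and only if $g>g_c(T)$. The transition is of first order: at every point of the curve $g=g_c(T)$, the limiting free energy is differentiable neither in $T$ nor in $g$.
\item Let $g<g_c(T)$. If $d\le2$, then $\Gamma_N$ converges locally to $\omega_\rho$. If $d\ge3$, then
\[
\|\Gamma_N-\Gamma^0_N\|_1\to0,\qquad\text{and in particular}\qquad \|\gamma_N\|/N\to(1-\rho_c/\rho)_+.
\]
\item Let $g>g_c(T)$. Then $\sM\subset(0,1)$, and $\rho(1-a)<\rho_c$ for all $a\in\sM$. With probability tending to one there is exactly one soliton, and the fraction of particles in it is close to $\sM$. There is no BEC, that is $\|\gamma_N\|=o(N)$. Every subsequence of $\Gamma_N$ has a further subsequence converging locally to a mixture of the states $\omega_{\rho(1-a)}$, $a\in\sM$. For fixed $g$ and all but countably many such $T$, the set $\sM$ is a single point, so that the local limit exists.
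\end{enumerate}
\end{thm}

Theorem \ref{thm:super} makes the statement about the soliton precise. It also shows that the soliton becomes a Bose--Einstein condensate once a measurement has located it. In the Lieb--Liniger model \cite{LiLi} everything is explicit, and we can also treat the limit in which both the density and the unscaled coupling are fixed.

\begin{thm}\label{thm:LL}
Let $d=1$ and $v=\delta$.
\begin{enumerate}[a.]
\item We have $g_c(T)^2=48\min_{0<a\le1}G_T(a)/a^3$. For every $g>g_c(T)$ the set $\sM$ is a single point, the larger of the two solutions $a\in(0,1)$ of
\[
\rho(1-a)=\sqrt{T/4\pi}\,\Li_{1/2}\big(e^{-g^2a^2/16T}\big).
\]
The soliton has density profile $\frac{ga^2}{8}\sech^2(gax/4)$.
\item Fix $g,\rho_0,\tau>0$, and consider the Hamiltonian $-\sum_i\partial_{x_i}^2-g\sum_{i<j}\delta(x_i-x_j)$ on a circle of length $N/\rho_0$, at temperature $\tau N^2/\log N$. Its free energy is
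\[
-N^3\big(\max\{g^2/48,\tau\}+o(1)\big).
\]
If $\tau<g^2/48$, the empirical measure of the points $Nx_i$, recentered at a random point, converges weakly in probability to $\frac g8\sech^2(gy/4)\,dy$. If $\tau>g^2/48$, the largest number of particles in an interval of length $1/N$ is $o(N)$ in probability.
\end{enumerate}
\end{thm}

By the change of variables $x\mapsto Nx$, item a.\ also describes the model with fixed coupling $g$ on a fixed circle of length $1/\rho$, at temperature $N^2T$.

For $d\ge3$, the soliton transition combines with the usual condensation at the temperature $T_0=4\pi(\rho/\zeta(d/2))^{2/d}$. Let $g_*$ be the largest coupling for which $e(1)=0$.

\begin{cor}\label{cor:reentrant}
Let $d\ge3$. Then $g_*<g_c(T_0)$, and for every $g\in(g_*,g_c(T_0))$ there is $T_s\in(0,T_0)$ such that there is no BEC for $T\ge T_0$, there is BEC for $T_s<T<T_0$, and there is no BEC for $T<T_s$.
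\end{cor}

\subsection{Heuristics behind the phase transition}
Since the coupling is $1/N$, a particle feels the interaction only where the density is of order $N$. The system should therefore split into a few such regions and an ideal gas. Removing one particle from an ideal gas at density $r$ costs $|\mu_T(r)|$ in free energy, so $F(a)$ is the net cost per particle of building a soliton of mass $a$. The function $e$ is strictly subadditive where it is negative, so one soliton is better than two. A small soliton gains less than it costs, and this makes the transition discontinuous.

Particles in the uniform condensate can be removed at no cost. Cooling enlarges this supply until it suffices to build a soliton. The soliton has a strictly negative chemical potential, so it absorbs the whole condensate and part of the thermal cloud. This explains Corollary \ref{cor:reentrant}.

\subsection{Motivations: bright solitons and focusing Gibbs measures}
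On the line, the eigenstates of the attractive delta gas are scattering states of bound clusters \cite{McG}. The analyses in \cite{HOC,Weiss} replace the spectrum on the circle by that of an ideal gas of such clusters. This approximation is designed for circles much longer than a two-particle bound state, which in our units means $\rho\ll g$. Within the cluster model, Herzog, Olshanii and Castin establish a first-order transition and locate it. Theorem \ref{thm:LL}b confirms their critical temperature to leading order. Weiss takes the same limit as in Theorem \ref{thm:main} and bounds the transition temperature from both sides. An earlier semi-phenomenological theory for a trapped gas is \cite{DHCO}. In three dimensions, Stoof \cite{Stoof} argued that a fixed attraction pre-empts BEC by a first-order transition. We know of no earlier proof of a soliton transition for the Hamiltonian \eqref{eq:H}, in any dimension.

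Rigorous results on mean-field bosons at positive temperature concern other regimes. In a fixed trap at fixed temperature, almost all particles condense for a general interaction \cite{LNR}. Temperatures of the order of the critical one are treated in \cite{DS,DNN} for repulsive interactions. For attractive interactions, focusing Gibbs measures have been derived from quantum Gibbs states on a fixed torus in a classical field limit \cite{RS,LNZ,Lu}. In that limit the interaction changes the logarithm of the partition function by a bounded amount, and there is no macroscopic soliton.

The closest rigorous results concern classical fields, starting with the work of Lebowitz, Rose and Speer \cite{LRS}. On the lattice, a soliton transition was proved by Chatterjee and Kirkpatrick \cite{CK}. Dey, Kirkpatrick and Krishnan \cite{DKK} obtained a variational formula of the same type as \eqref{eq:F}. Krishnan and Ray \cite{KR} identified the local limits of that model and found a double phase transition, of which Corollary \ref{cor:reentrant} is a quantum counterpart. For the continuum field in one dimension, Tolomeo and Weber \cite{TW} proved a transition. Forlano, H\"ofer and Tolomeo \cite{FHT} recently found its threshold and, using relative entropy bounds, the soliton and its Gaussian background. These proofs decompose individual field configurations. A quantum Gibbs state with occupation numbers of order one has no such configurations, and we need a different way to isolate the soliton.

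\subsection{Outline of the proof}
The free energy and the supercritical phase are handled in three steps.
\begin{enumerate}
\item We measure the positions of $\sqrt N$ particles. This locates the soliton and decorrelates the other particles, at an entropy cost $o(N)$. Letting one group of particles create the potential for the others is an idea of L\'evy-Leblond \cite{Levy} (see \cite{Lewin}). Decorrelation by measurement is used by Brand\~ao and Harrow \cite{BH}.
\item We split the conditional one-body density matrix by the size of its eigenvalues. Modes with more than $\sqrt N$ particles carry almost no entropy, and the other modes carry almost no interaction energy (Proposition \ref{prop:split}).
\item A matching upper bound forces the first part to be a soliton and the second to have relative entropy $o(N)$ with respect to an ideal gas. Gaussian concentration then gives the local limit.
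\end{enumerate}
An error $o(N)$ in the free energy cannot detect a uniform condensate, so the subcritical phase needs more. There we write $Z_N(g)/Z_N(0)$ as an exponential moment under the ideal gas. The free energy formula excludes macroscopic values of the exponent. At each smaller dyadic scale, a tail bound for the ideal gas beats the exponential tilt. This dyadic comparison is the technique of \cite[Section 5.1]{KR}. The tail bound it needs here is stated in Section \ref{sec:estimates} and proved in Section \ref{sec:proofs}.

\subsection{Summary of notations}
\begin{enumerate}
\item The constants $C,c>0$ do not depend on $N$ or $L$. We write $h=-\Delta$ for the one-particle kinetic energy. For operators, $\|\cdot\|$ is the operator norm and $\|\cdot\|_1$ the trace norm.
\item For $p\in\frac{2\pi}L\Z^d$, let $\varphi_p(x)=L^{-d/2}e^{ip\cdot x}$, $b_p=b(\varphi_p)$ and $n_p=b_p^*b_p$. The number operator is $\cN$, and $\la\cdot\ra_0$ is the expectation in $\Gamma_N^0$.
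\item The density of a positive trace class operator $\sigma$ is $\varrho_\sigma(x)=\sigma(x,x)$. The empirical measure of the particles is $\nu_N=N^{-1}\sum_i\delta_{x_i}$.
\item $S(\Gamma)$ is the von Neumann entropy and $S(\Gamma\|\Gamma')$ the relative entropy. We use subadditivity of the former, and monotonicity and Pinsker's inequality for the latter \cite{OP}. The functional $\cF(\Gamma)=\tr H_N\Gamma-TS(\Gamma)$ is minimized by $\Gamma_N$, with minimum $-T\log Z_N(g)$.
\end{enumerate}

\section{Ideal gas and Hartree preliminaries}

\subsection{The ideal gas}
The following facts are classical \cite{ZUK,BR}. For $\mu<0$ let $\Omega_\mu=\Xi_\mu^{-1}e^{-\beta(K-\mu\cN)}$ be the grand canonical state on the Fock space over $L^2(\Lambda)$. The quantity $TL^{-d}\log\Xi_\mu$ converges locally uniformly to the pressure $\mathsf p(\mu)$, whose derivative is the left side of \eqref{eq:mu}. With periodic or Dirichlet boundary conditions, the canonical free energy per volume at density $r$ converges to
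\[
f_0(T,r)=\sup_{\mu<0}\big(\mu r-\mathsf p(\mu)\big)=\int_0^r\mu_T(s)\,ds,
\]
which is differentiable in $T$. Thus $\rho\, G_T(a)=f_0(T,\rho(1-a))-f_0(T,\rho)$. For $d\ge3$, the mode $p=0$ has the largest mean occupation in $\Gamma_N^0$, and $\la n_0\ra_0/N\to(1-\rho_c/\rho)_+$.

By \eqref{eq:mu}, $\beta\mu_T(r)$ is nonincreasing in $T$. Hence
\begin{equation}\label{eq:muT}
|\mu_{T'}(r)|\le\frac{T'}T|\mu_T(r)|\qquad\text{for }T'\le T.
\end{equation}
For every state $\Theta$ on Fock space with finite kinetic energy and finite mean particle number,
\begin{equation}\label{eq:gc}
\tr K\Theta-TS(\Theta)=\mu\tr\cN\Theta-T\log\Xi_\mu+TS(\Theta\|\Omega_\mu).
\end{equation}
Finally, if $T$ is bounded, $L\ge1$ and $e^{\beta\mu}\le1/2$, then
\begin{equation}\label{eq:crude}
\log\Xi_\mu\le2e^{\beta\mu}\tr e^{-\beta h}\le Ce^{\beta\mu}L^d.
\end{equation}

\subsection{The Hartree functional}
Fix $r_0\ge1$ so that the support of $v$ lies in the open ball of radius $r_0$. For each $\eps>0$ there is a smooth even $v_\eps$, supported in this ball, such that
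\begin{equation}\label{eq:form}
\pm(v-v_\eps)\le\eps(1+h),\qquad\text{and hence}\qquad v\le\eps h+C_\eps.
\end{equation}
These are form inequalities on $\R^d$, and on $\Lambda$ uniformly for large $L$. For continuous $v$, use uniform approximation. For $v=\delta$, use $\big||u(x)|^2-|u(0)|^2\big|\le C|x|^{1/2}\|u\|_{H^1}^2$.

We have $e(a)=aI(ga)$, where
\[
I(\lambda)=\inf\big\{\|\nabla u\|_2^2-\tfrac\lambda2D(|u|^2):\|u\|_2=1\big\}.
\]
The function $I$ is continuous, concave and nonincreasing on $[0,\infty)$, with $I(0)=0$ and $I(\infty)=-\infty$. It is negative exactly on $(g_*,\infty)$. So $e$ is continuous and nonincreasing, and
\begin{equation}\label{eq:scale}
I(t\lambda)\le tI(\lambda)\quad(t\ge1),\qquad e(a')\ge(a'/a)^2e(a)\quad(a'\le a).
\end{equation}

\begin{lemma}\label{lem:onset}
If $d\ge3$, then $g_*>0$, and the right derivative of $I$ satisfies $I'(\lambda+)\le-c\lambda^{-3}$ for all $\lambda>g_*$.
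\end{lemma}
\begin{proof}
For $\|u\|_2=1$, the Young and Gagliardo--Nirenberg inequalities give
\[
D(|u|^2)\le\|v\|_{d/3}\|u\|_{4d/(2d-3)}^4\le C\|\nabla u\|_2^3.
\]
If $\|\nabla u\|_2^2<\frac\lambda2D(|u|^2)$, it follows that $\|\nabla u\|_2\ge c/\lambda$, and then that $D(|u|^2)\ge c\lambda^{-3}$. Since $D(|u|^2)\le\|v\|_\infty$, we get $g_*>0$. Testing $I(\lambda')$ with near-minimizers of $I(\lambda)$, for $\lambda'>\lambda$, gives the second claim.
\end{proof}

For a positive operator $\sigma$ on $L^2(\Lambda)$ or $L^2(\R^d)$, set $\cE(\sigma)=\tr h\sigma-\frac g2D(\varrho_\sigma)$. The Hoffmann-Ostenhof inequality $\tr h\sigma\ge\|\nabla\sqrt{\varrho_\sigma}\|_2^2$ \cite{HO} gives $\cE(\sigma)\ge\cE(\sqrt{\varrho_\sigma})$. For $A\subset[0,1]$, the set of \textbf{solitons} with mass in $A$ is
\[
\sS(A)=\{u\in H^1(\R^d):u\ge0,\ \|u\|_2^2\in A,\ \cE(u)=e(\|u\|_2^2)\}.
\]
We transfer $u$ to the torus by setting $u^\Lambda=(\sum_{z\in L\Z^d}u(\cdot+z)^2)^{1/2}$.

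\begin{lemma}\label{lem:hartree}
Let $\sigma\ge0$ be an operator on $L^2(\Lambda)$ with $\tr\sigma\le1$.
\begin{enumerate}[(i)]
\item $\cE(\sigma)\ge e(\tr\sigma)-C/L$.
\item Let $A\subset[0,1]$ be compact, with $e(a)<0$ for all $a\in A\setminus\{0\}$. For every $\eta>0$ there is $\kappa>0$ with the following property. If $L\ge1/\kappa$, $\dist(\tr\sigma,A)\le\kappa$ and $\cE(\sigma)\le e(\tr\sigma)+\kappa$, then $\|\sigma-\proj{u^\Lambda}\|_1\le\eta$ for some $u\in\sS(A)$, and $\varrho_\sigma$ has mass at most $\eta$ outside some ball of radius $1/\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $\cE(\sigma)\le1$. Then $\tr h\sigma$ and $D(\varrho_\sigma)$ are bounded, by \eqref{eq:form}. Choose $\theta:\Lambda\to[0,1]$ with $|\nabla\theta|\le C$, vanishing within distance $r_0$ of the boundary of $[0,L]^d$, and equal to $1$ outside a set $\Sigma$ of volume $CL^{d-1}$. Let $t_\sigma$ be the kinetic energy density of $\sigma$. By averaging over translations of $\sigma$, we may assume that
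\[
\int_\Sigma\big(\varrho_\sigma+t_\sigma+\varrho_\sigma\,(v*\varrho_\sigma)\big)\le C/L.
\]
Regard $\tilde\sigma=\theta\sigma\theta$ as an operator on $L^2(\R^d)$ supported in $[0,L]^d$. Then $\cE(\tilde\sigma)\le\cE(\sigma)+C/L$ and $\|\sigma-\tilde\sigma\|_1\le CL^{-1/2}$. Since $\cE(\tilde\sigma)\ge e(\tr\tilde\sigma)\ge e(\tr\sigma)$, item (i) follows.

For (ii), take $\sigma_n$ satisfying the hypotheses with $\kappa_n\to0$ and $\tr\sigma_n\to a\in A$. It suffices to show that, along a subsequence and after translations, $\tilde\sigma_n\to\proj u$ in trace norm with $u\in\sS(\{a\})$. This is trivial if $a=0$, so let $e(a)<0$. We follow the concentration-compactness method of Lions \cite{Lions}.

The functions $u_n=\sqrt{\varrho_{\tilde\sigma_n}}$ are bounded in $H^1$ and satisfy $\cE(u_n)\to e(a)$. Thus $D(u_n^2)\ge c$. By \eqref{eq:form}, $\|v_\eps*u_n^2\|_\infty\ge c/2$ for a small fixed $\eps$. After translations, a subsequence therefore has a weak limit $u\neq0$ in $H^1$. Put $a'=\|u\|_2^2$. Since $u_n\to u$ in $L^2_{\rm loc}$, we have
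\[
D(u_n^2)=D(u^2)+D((u_n-u)^2)+o(1).
\]
This is immediate with $v_\eps$ in place of $v$, and extends to $v$ by \eqref{eq:form}. Hence $e(a)\ge\cE(u)+e(a-a')\ge e(a')+e(a-a')$. By \eqref{eq:scale} this forces $a'=a$. So $u_n\to u$ in $L^2$, $u\in\sS(\{a\})$, and $D(u_n^2)\to D(u^2)$.

The function $u\ge0$ is an eigenfunction of $h_u=h-g\,v*u^2$ with eigenvalue $\lambda=a^{-1}(e(a)-\frac g2D(u^2))<0$. The potential is bounded and vanishes at infinity, so $\lambda$ is the lowest eigenvalue, and it is simple and isolated. Since $\cE(\tilde\sigma_n)\to\cE(u)$, we have $\tr h\tilde\sigma_n\to\|\nabla u\|_2^2$, and therefore $\tr(h_u-\lambda)\tilde\sigma_n\to0$. The spectral gap now gives $\tilde\sigma_n\to\proj u$ in trace norm.
\end{proof}

\section{Further estimates on the ideal gas}\label{sec:estimates}
The subcritical phase requires two estimates for $V_N$ in the canonical ideal gas. In both, $d\ge3$ and $\rho,T>0$ are arbitrary, so a condensate may be present. The proofs are given in Section \ref{sec:proofs}.

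\begin{lemma}\label{lem:moments}
For all integers $m\ge1$, we have $\la V_N^{2m}\ra_0^{1/m}\le C(1+m^3/N)$, with $C$ independent of $m$.
\end{lemma}

\begin{lemma}\label{lem:variance}
We have $\la V_N^2\ra_0-\la V_N\ra_0^2\to0$.
\end{lemma}

\section{Free energy of the attractive gas}

\subsection{Splitting the Gibbs state}\label{sec:split}
In this subsection the density and temperature may depend on $N$. We assume only that
\begin{equation}\label{eq:standing}
L\to\infty,\qquad L\le N^3,\qquad T\le C,\qquad T\log(1/\rho)\le C.
\end{equation}
We first check that
\begin{equation}\label{eq:kin}
\tr K\Gamma_N\le CN.
\end{equation}
By \eqref{eq:form}, $gV_N\le K/4+CN$. Also $\cF(\Gamma_N)\le0$, since $Z_N(g)\ge Z_N(0)\ge1$. Hence
\[
\tfrac14\tr K\Gamma_N\le CN-\big(\tfrac12\tr K\Gamma_N-TS(\Gamma_N)\big)\le CN+T\log\tr_{\fH_N}e^{-K/2T}.
\]
To bound the last term by $CN$, apply \eqref{eq:crude} at temperature $2T$ with fugacity $\min\{\rho,1/2\}$.

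Let $k=\lfloor\sqrt N\rfloor$, and partition $\Lambda$ into finitely many cubic cells of side at most $1/k$. Let $(x_1,\dots,x_N)$ be the positions of the particles in the state $\Gamma_N$, and write $\bP$ and $\E$ for their law and its expectation. Let $X$ be the list of the cells containing $x_1,\dots,x_k$. The conditional state $\Gamma_X$ of the other $N-k$ particles is defined by
\[
\bP(X=\mathbf c)\,\Gamma_{\mathbf c}=\tr_{1,\dots,k}\big(\mathbf 1_{X=\mathbf c}\,\Gamma_N\big).
\]
Let $\gamma_X$ be its one-body density matrix, of trace $N-k$. Define
\[
P=\mathbf 1(\gamma_X>\sqrt N),\qquad Q=1-P,\qquad\sigma_X=N^{-1}P\gamma_X,\qquad a_X=\tr\sigma_X.
\]
Fock space is the tensor product of the Fock spaces over the ranges of $P$ and $Q$. Let $\Theta_X$ be the state obtained from $\Gamma_X$ by tracing out the first factor and replacing it by the vacuum. Its one-body density matrix is $Q\gamma_X$, so $\tr\cN\Theta_X\le N(1-a_X)$.

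\begin{prop}\label{prop:split}
Assume \eqref{eq:standing}. For every $\chi\in C_c^\infty(\R^d)$,
\begin{equation}\label{eq:emp}
\E\|\chi*(\nu_N-\varrho_{\sigma_X})\|_\infty\to0.
\end{equation}
Moreover,
\begin{equation}\label{eq:split}
\cF(\Gamma_N)\ge\E\big[N\cE(\sigma_X)+\tr K\Theta_X-TS(\Theta_X)\big]-o(N).
\end{equation}
\end{prop}
\begin{proof}
\emph{Step 1: the empirical measure.} Let $\nu'$ be the empirical measure of $x_{k+1},\dots,x_N$. Then $\|\nu_N-\nu'\|_{\rm TV}\le2k/N$, and $\bar\nu:=\E[\nu'|X]$ has density $\varrho_{\gamma_X}/(N-k)$. Fix a momentum $p$ and put $\xi_i=e^{-ip\cdot x_i}$. By exchangeability,
\[
\E\Big|\frac1k\sum_{i\le k}\xi_i-\frac1{N-k}\sum_{i>k}\xi_i\Big|^2=(1-\E\xi_1\bar\xi_2)\Big(\frac1k+\frac1{N-k}\Big)\le\frac4k.
\]
The first average is within $\sqrt d\,|p|/k$ of a function of $X$. Since conditional expectation is the best $L^2$ approximation by a function of $X$, we get $\E|\hat\nu'(p)-\hat{\bar\nu}(p)|\le C(1+|p|)k^{-1/2}$. Summing the Fourier series,
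\[
\E\|\chi*(\nu'-\bar\nu)\|_\infty\le Ck^{-1/2}L^{-d}\sum_p(1+|p|)|\hat\chi(p)|\le C_\chi k^{-1/2}.
\]

Next, $\bar\nu$ differs from $\varrho_{\sigma_X}+N^{-1}\varrho_{Q\gamma_X}$ by a measure of mass $k/N$. Let $\Pi=\mathbf 1(h\le R^2)$ with $R=N^{1/4d}$, so that $\Pi$ has rank at most $CR^dL^d$. Since $\|Q\gamma_X\|\le\sqrt N$,
\[
Q\gamma_X\le2\sqrt N\,\Pi+2\,\Pi^\perp\gamma_X\Pi^\perp.
\]
Taking the trace against translates of $|\chi|$ gives
\[
\|\chi*\varrho_{Q\gamma_X}\|_\infty\le C\sqrt NR^d\|\chi\|_1+2R^{-2}\|\chi\|_\infty\tr h\gamma_X.
\]
By \eqref{eq:kin} the expectation of the right side is $o(N)$. This proves \eqref{eq:emp}.

\emph{Step 2: the energy.} For smooth $v$ we have $V_N/N=\frac12D(\nu_N)-v(0)/2N$ and
\[
|D(\nu_N)-D(\varrho_{\sigma_X})|\le2\|v*(\nu_N-\varrho_{\sigma_X})\|_\infty.
\]
So \eqref{eq:emp} gives $\tr V_N\Gamma_N=\frac N2\E D(\varrho_{\sigma_X})+o(N)$. For general $v$, replacing $v$ by $v_\eps$ changes each side by at most $C\eps N$, by \eqref{eq:form} and \eqref{eq:kin}. So the same identity holds. For the kinetic energy,
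\[
\tr K\Gamma_N\ge\E\tr h\gamma_X=\E\big[N\tr h\sigma_X+\tr K\Theta_X\big].
\]

\emph{Step 3: the entropy.} Regard $\Gamma_N$ as a state on $L^2(\Lambda)^{\otimes k}\otimes\fH_{N-k}$, with marginals $\Gamma'$ and $\Gamma''=\E\Gamma_X$. All entropies below are finite, because the kinetic energy is. Monotonicity of $S(\Gamma_N\|\Gamma'\otimes\Gamma'')$ under the measurement of $X$ reads
\[
S(\Gamma')+S(\Gamma'')-S(\Gamma_N)\ge S(\Gamma'')-\E S(\Gamma_X).
\]
Thus $S(\Gamma_N)\le S(\Gamma')+\E S(\Gamma_X)$. By subadditivity and the Gibbs variational principle,
\[
S(\Gamma')\le kS(\gamma_N/N)\le k\big(N^{-1}\tr h\gamma_N+\log\tr e^{-h}\big)\le Ck\log N.
\]
The rank of $P$ is at most $\sqrt N$. So the marginal of $\Gamma_X$ on the Fock space over its range lives in a subspace of dimension at most $(N+1)^{\sqrt N}$. By subadditivity again, $S(\Gamma_X)\le\sqrt N\log(N+1)+S(\Theta_X)$. Together with Step 2, this proves \eqref{eq:split}.
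\end{proof}

\subsection{The limiting free energy}
We return to fixed $\rho$ and $T$.

\begin{prop}\label{prop:free}
We have $\cF(\Gamma_N)/N\to f_0(T,\rho)/\rho+F_{\min}$. In probability,
\[
\dist(a_X,\sM)\to0\qquad\text{and}\qquad\cE(\sigma_X)-e(a_X)\to0.
\]
If $0<\rho(1-a)<\rho_c$ for all $a\in\sM$, then with probability tending to one $\mu_X:=\mu_T(\rho(1-a_X))$ lies in a fixed compact subset of $(-\infty,0)$, and $S(\Theta_X\|\Omega_{\mu_X})/N\to0$ in probability.
\end{prop}
\begin{proof}
For the upper bound, fix $a<1$ and a normalized $u\in C_c^\infty((0,R)^d)$. Put $\lfloor aN\rfloor$ particles in the orbital $u$, and the others in the ideal canonical Dirichlet state on $(R,L)^d$. The supports are disjoint, so kinetic energies and entropies add. Since $v\ge0$, we may discard all interactions except those within the first group. This gives
\[
\limsup\cF(\Gamma_N)/N\le\cE(\sqrt a\,u)+f_0(T,\rho(1-a))/\rho.
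\]
Optimizing over $u$, $R$ and $a$ gives the upper bound.

For the lower bound, let $\mu^\eta(a)$ be the point of $[-1/\eta,-\eta]$ nearest to $\mu_T(\rho(1-a))$, where $0<\eta<1$. It maximizes $\mu\rho(1-a)-\mathsf p(\mu)$ on this interval. By Dini's theorem, the maximum tends to $f_0(T,\rho(1-a))$ as $\eta\to0$, uniformly in $a\in[0,1]$. Insert \eqref{eq:gc} with $\mu=\mu^\eta(a_X)$ into \eqref{eq:split}, and use $\mu\tr\cN\Theta_X\ge\mu N(1-a_X)$. Comparing with the upper bound, we obtain
\[
\limsup_{N\to\infty}\E\Big[\big(F(a_X)-F_{\min}\big)+\big(\cE(\sigma_X)-e(a_X)\big)+\frac TNS(\Theta_X\|\Omega_{\mu^\eta(a_X)})\Big]\le o_\eta(1),
\]
where $o_\eta(1)\to0$ as $\eta\to0$. The first and third terms are nonnegative, and the second is at least $-C/L$ by Lemma \ref{lem:hartree}(i). The same lower bound, with these three terms dropped, gives the limit of the free energy. The first two terms do not depend on $\eta$, so they tend to zero in $L^1$. Under the last hypothesis, $\mu^\eta(a)=\mu_T(\rho(1-a))$ on a fixed neighbourhood of $\sM$ for all small $\eta$. This gives the remaining claim.
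\end{proof}

\subsection{Free energy landscape}
The function $F_{\min}(g,T)\le0$ is continuous, nonincreasing in $g$, and negative for large $g$. Define
\[
g_c(T)=\max\{g\ge0:F_{\min}(g,T)=0\}\ \ge g_*.
\]

\begin{lemma}\label{lem:minimizers}
We have $1\notin\sM$. If $a\in\sM$ and $e(a)<0$, then $\mu_T(\rho(1-a))<0$. If in addition $d\ge3$, then $|\mu_T(\rho(1-a))|\ge cg^{-2}$, with $c$ depending only on $v$.
\end{lemma}
\begin{proof}
The function $e$ is Lipschitz near $1$, while $G_T'(a)\to\infty$ as $a\to1$. So $1\notin\sM$. At a minimizer the right derivative of $F$ is nonnegative, which means
\[
|\mu_T(\rho(1-a))|\ge|I(ga)|+ga\,|I'(ga+)|.
\]
Both claims follow, the second by Lemma \ref{lem:onset}.
\end{proof}

\begin{lemma}\label{lem:jump}
Suppose that $F_{\min}(g,T)=0$, and that $(g_n,T_n)\to(g,T)$ with $F_{\min}(g_n,T_n)<0$. Then at $(g,T)$ there is $a\in\sM$ with $e(a)<0$.
\end{lemma}
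\begin{proof}
Let $a_n$ be a minimizer at $(g_n,T_n)$. Along a subsequence, $a_n\to a\in\sM$. Since $F_{\min}(g_n,T_n)<0$, we have $|I(g_na_n)|>G_{T_n}(a_n)/a_n\ge|\mu_{T_n}(\rho)|$. If $d\le2$, this gives $I(ga)\le\mu_T(\rho)<0$, and so $e(a)<0$. If $d\ge3$, it gives $g_na_n>g_*>0$, and so $a>0$. Lemma \ref{lem:minimizers} then yields $\mu_T(\rho(1-a))<0$. Hence $G_T(a)>0$, and $e(a)=-G_T(a)<0$.
\end{proof}

\begin{prop}\label{prop:curve}
The function $g_c$ is positive, continuous and strictly increasing, and $g_c(T)\to g_*$ as $T\to0$. On the curve $g=g_c(T)$, the function $F_{\min}$ is differentiable neither in $g$ nor in $T$. If $g<g_c(T)$, then $\sM=[0,(1-\rho_c/\rho)_+]$. For fixed $g$, the set $\sM$ is a single point for all but countably many $T$ with $g>g_c(T)$.
\end{prop}
\begin{proof}
Suppose that $F_{\min}(g,T)=0$ and that some $a\in\sM$ has $e(a)<0$. Then $g>0$ and $G_T(a)=|e(a)|$. By \eqref{eq:scale} and \eqref{eq:muT}, for $g'>g$ and $T'<T$,
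\begin{equation}\label{eq:kink}
F_{\min}(g',T)\le-(g'/g-1)|e(a)|,\qquad F_{\min}(g,T')\le-(1-T'/T)|e(a)|.
\end{equation}
By Lemma \ref{lem:jump}, this applies at $g=g_c(T)$. So $g_c$ is positive and strictly increasing. Since $F_{\min}$ vanishes on the other side of the curve, \eqref{eq:kink} also gives both statements on non-differentiability.

The set $\{F_{\min}=0\}$ is closed, so $g_c$ is upper semicontinuous. If $g_c(T_n)<g<g_c(T)$ for some $T_n\to T$, then Lemma \ref{lem:jump} and \eqref{eq:kink} give $g_c(T)\le g$, a contradiction. So $g_c$ is continuous. By \eqref{eq:muT}, $G_T(1)\to0$ as $T\to0$. Hence $F(1)<0$ for $g>g_*$ and small $T$, which shows that $g_c(T)\to g_*$.

If $g<g_c(T)$, then \eqref{eq:kink} shows that no minimizer has $e(a)<0$. So $\sM$ is the zero set of $G_T$, which is the stated interval.

Finally, fix $g$. The limiting free energy is the minimum over $a$ of $e(a)+f_0(T,\rho(1-a))/\rho$. It is concave in $T$, and hence differentiable outside a countable set. At a point of differentiability, all minimizers $a$ have the same value of $\partial_Tf_0(T,\rho(1-a))$. Suppose that $g>g_c(T)$ and that $a<a'$ are minimizers. Then $e(a)<0$, so \eqref{eq:muT} and Lemma \ref{lem:minimizers} give
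\[
\partial_T\big(G_T(a')-G_T(a)\big)\ge T^{-1}\big(G_T(a')-G_T(a)\big)>0.
\]
So $T$ is not a point of differentiability.
\end{proof}

Propositions \ref{prop:free} and \ref{prop:curve} prove item a.\ of Theorem \ref{thm:main}.

\section{Proof of Theorem \ref{thm:main}}

\subsection{The subcritical phase $g<g_c$}
Here we prove item b.\ for $d\ge3$. The case $d\le2$ is contained in Theorem \ref{thm:super} below, because then $\rho_c=\infty$ and $\sM=\{0\}$.

\begin{proof}[Proof of Theorem \ref{thm:main}, item b., for $d\ge3$]
In this proof $\bP$ and $\E$ refer to the Feynman--Kac measure of $\Gamma_N^0$, which consists of $N$ Brownian bridges $\mathbf x(t)$, $0\le t\le\beta$, with permuted endpoints \cite[Section 6.3]{BR}. We have
\[
\frac{Z_N(g)}{Z_N(0)}=\E e^{gY},\qquad Y=\int_0^\beta V_N(\mathbf x(t))\,dt.
\]
By cyclicity of the trace, for each $t$ the variable $V_N(\mathbf x(t))$ has the law of $V_N$ in $\Gamma_N^0$. Minkowski's inequality and Lemmas \ref{lem:moments} and \ref{lem:variance} give
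\[
\|Y\|_{L^{2m}}\le C_0(1+m^3/N)^{1/2},\qquad\Var Y\to0.
\]
Let $y_0=4C_0$, so that $\E Y\le y_0/2$. For $y\ge y_0$, Markov's inequality with $m=\lfloor N^{1/3}(y/y_0)^{2/3}\rfloor$ yields
\begin{equation}\label{eq:tail}
\bP(Y>y)\le(\sqrt2/4)^{2m}\le\exp\big(-N^{1/3}(y/y_0)^{2/3}\big).
\end{equation}

Choose $\kappa>0$ with $4g\kappa^{1/3}y_0^{2/3}\le1$. For $y_0\le y\le\kappa N$, the quantity $2gy$ is at most half the exponent in \eqref{eq:tail}. Summing over the dyadic scales $y=2^jy_0$,
\[
\E\big[e^{gY};\,y_0<Y\le\kappa N\big]\le\sum_{j\ge0}\exp\big(-\tfrac12N^{1/3}2^{2j/3}\big)\to0.
\]
For the macroscopic scales, choose $g'\in(g,g_c(T))$. By item a.,
\[
\E\big[e^{gY};\,Y>\kappa N\big]\le e^{-(g'-g)\kappa N}\frac{Z_N(g')}{Z_N(0)}=e^{-(g'-g)\kappa N+o(N)}\to0.
\]
Since $\Var Y\to0$, it follows that $\E e^{gY}=e^{g\E Y}+o(1)$. Therefore
\[
S(\Gamma_N^0\|\Gamma_N)=\log\frac{Z_N(g)}{Z_N(0)}-\beta g\la V_N\ra_0=\log\E e^{gY}-g\E Y\to0.
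\]
Pinsker's inequality gives $\|\Gamma_N-\Gamma_N^0\|_1\to0$. The one-body density matrices then differ by $o(N)$ in trace norm, which gives the limit of $\|\gamma_N\|/N$.
\end{proof}

\subsection{The supercritical phase $g>g_c$}
The next theorem is the detailed form of item c. It also covers the gas phase and the critical curve when $\rho<\rho_c$. We use the notation of Section \ref{sec:split}.

\begin{thm}\label{thm:super}
Suppose that $g>g_c(T)$ or $\rho<\rho_c$. There are solitons $u_X\in\sS(\sM)$, depending only on $N$ and $X$, such that the following hold.
\begin{enumerate}[(i)]
\item For every $\chi\in C_c^\infty(\R^d)$, in probability,
\[
\big\|\chi*\big(\nu_N-(u_X^\Lambda)^2\big)\big\|_\infty\to0\qquad\text{and}\qquad\big\|N^{-1}\gamma_X-\proj{u_X^\Lambda}\big\|\to0.
\]
\item $\|\gamma_N\|=o(N)$.
\item For every $f\in L^2(\R^d)$ with compact support,
\[
\tr\Gamma_NW(f)-\E\,\omega_{\rho(1-\|u_X\|_2^2)}(W(f))\to0.
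\]
\end{enumerate}
\end{thm}
\begin{proof}
Under either hypothesis, every nonzero $a\in\sM$ has $e(a)<0$. By Lemma \ref{lem:minimizers}, $0<\rho(1-a)<\rho_c$ for all $a\in\sM$. So all conclusions of Proposition \ref{prop:free} hold, and Lemma \ref{lem:hartree}(ii) applies with $A=\sM$. It provides $u_X\in\sS(\sM)$ with $\|\sigma_X-\proj{u_X^\Lambda}\|_1\to0$ in probability. Item (i) follows from \eqref{eq:emp} and the bound $\|N^{-1}\gamma_X-\sigma_X\|\le N^{-1/2}$.

The same lemma shows that, for every $\eta>0$, with probability tending to one there is a ball $B$ of radius $R(\eta)$ such that
\begin{equation}\label{eq:ball}
\int_{\Lambda\setminus B}\varrho_{\sigma_X}\le\eta.
\end{equation}
On this event, for all $p$,
\[
\la\varphi_p,\sigma_X\varphi_p\ra\le L^{-d}\Big(\int\sqrt{\varrho_{\sigma_X}}\Big)^2\le2|B|L^{-d}+2\eta.
\]
The operator $\gamma_N=\frac N{N-k}\E\gamma_X$ commutes with translations, so it is diagonal in the basis $\varphi_p$. This proves (ii).

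We prove (iii) in three steps. Assume $f\ne0$, and write $f_y=f(\cdot-y)$.

\emph{Step 1: removing the measured particles.} In a state with fixed particle number, $W(f)$ may be replaced by its average over the phase of $f$. This average is a function $w$, with $|w|\le1$, of the number of particles in the mode $f$. That number is $\sum_i\pi_i$, where $\pi_i$ projects particle $i$ onto $f$. The $\pi_i$ commute, so
\[
|\tr\Gamma_NW(f)-\E\tr\Gamma_XW(f)|\le2k\tr\pi_1\Gamma_N\le2k\,|\supp f|\,L^{-d}\to0.
\]
Here we used that $x_1$ is uniformly distributed. Since $\E\Gamma_X$ is translation invariant,
\[
\tr\Gamma_NW(f)=\E\,L^{-d}\int_\Lambda\tr\Gamma_XW(f_y)\,dy+o(1).
\]

\emph{Step 2: removing the soliton.} We have $W(f_y)=W(Pf_y)W(Qf_y)$ and
\[
\tr\Theta_XW(f_y)=e^{-\|Pf_y\|_2^2/2}\tr\Gamma_XW(Qf_y).
\]
Put $s_y=N\la f_y,\sigma_Xf_y\ra$. Then $\|Pf_y\|_2^2\le s_y$, and $\tr\Gamma_X\Phi(Pf_y)^2=\|Pf_y\|_2^2+2s_y\le3s_y$. By the Cauchy--Schwarz inequality,
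\[
|\tr\Gamma_XW(f_y)-\tr\Theta_XW(f_y)|\le\min\{2,\sqrt{3s_y}+s_y/2\}\le C\min\{1,\sqrt{s_y}\}.
\]
Moreover $s_y\le N\|f\|_2^2\int_{\supp f_y}\varrho_{\sigma_X}$. On the event \eqref{eq:ball}, the set of $y$ for which $\supp f_y$ meets $B$ has bounded volume. The integral of $s_y$ over all other $y$ is at most $N\|f\|_2^2|\supp f|\,\eta$. So the average over $y$ of the difference above is at most $C_f\sqrt\eta+o(1)$. Since $\eta$ is arbitrary, it tends to zero in probability.

\emph{Step 3: comparison with the ideal gas.} Choose $M\ge c_fL^d$ translates $f_{y_1},\dots,f_{y_M}$ with disjoint supports. The operators $\Phi(f_{y_j})$ commute. In the state $\Omega_{\mu_X}$ their joint law is a centered Gaussian, whose covariance matrix has norm at most
\[
\varsigma^2=\|f\|_2^2\big(1+2(e^{\beta|\mu_X|}-1)^{-1}\big).
\]
In the state $\Theta_X$, their joint law has relative entropy at most $S(\Theta_X\|\Omega_{\mu_X})$ with respect to this Gaussian. Let $\Psi$ be the real or imaginary part of $M^{-1}\sum_jW(f_{y_j})$. It is an $M^{-1/2}$-Lipschitz function of the $\Phi(f_{y_j})$. By Gaussian concentration \cite{Led}, its centered logarithmic moment generating function in $\Omega_{\mu_X}$ is at most $t^2\varsigma^2/2M$. The entropy inequality then gives
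\[
|\tr\Theta_X\Psi-\tr\Omega_{\mu_X}\Psi|\le\varsigma\sqrt{2S(\Theta_X\|\Omega_{\mu_X})/M}.
\]
The right side tends to zero in probability, by Proposition \ref{prop:free}. Averaging over common translations of the $y_j$ shows that
\[
L^{-d}\int_\Lambda\tr\Theta_XW(f_y)\,dy-\tr\Omega_{\mu_X}W(f)\to0
\]
in probability. Finally, $\tr\Omega_{\mu_T(r)}W(f)\to\omega_r(W(f))$ by convergence of Riemann sums, locally uniformly in $r\in(0,\rho_c)$. Since $a_X-\|u_X\|_2^2\to0$ in probability, (iii) follows.
\end{proof}

For $g>g_c(T)$ we have $0\notin\sM$. The laws of $\|u_X\|_2^2$ live on the compact set $\sM$, so they have subsequential limits. Item c.\ of Theorem \ref{thm:main} now follows from Theorem \ref{thm:super}, Lemma \ref{lem:minimizers} and Proposition \ref{prop:curve}.

\begin{proof}[Proof of Corollary \ref{cor:reentrant}]
By Proposition \ref{prop:curve}, $g_c$ maps $(0,T_0)$ increasingly onto $(g_*,g_c(T_0))$. Take $T_s=g_c^{-1}(g)$. Since $\rho>\rho_c$ exactly when $T<T_0$, items b.\ and c.\ of Theorem \ref{thm:main} give the claim.
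\end{proof}

\section{Proofs of Theorem \ref{thm:LL} and of the estimates in Section \ref{sec:estimates}}\label{sec:proofs}

\subsection{The Lieb--Liniger model}
For $v=\delta$ it is classical that $e(a)=-g^2a^3/48$, and that the nonnegative minimizers are the translates of the function with $u^2=\frac{ga^2}8\sech^2(gax/4)$.

\begin{proof}[Proof of Theorem \ref{thm:LL}]
The formula for $g_c$ follows from its definition. The minimum in it is attained, since $G_T(a)/a^3\to\infty$ as $a\to0$. We have $F'(a)=|\mu_T(\rho(1-a))|-g^2a^2/16$. By \eqref{eq:mu}, this has the sign of
\[
\psi(a)=\sqrt{T/4\pi}\,\Li_{1/2}\big(e^{-g^2a^2/16T}\big)-\rho(1-a).
\]
We claim that $\psi$ is strictly convex. Indeed, for $s>0$,
\[
\frac{d^2}{ds^2}\Li_{1/2}(e^{-s^2})=2\sum_{j\ge1}(2js^2-1)j^{1/2}e^{-js^2}.
\]
The mean of $j$ under the weights $j^{1/2}e^{-js^2}$ is at least its mean under the weights $e^{-js^2}$, which is $(1-e^{-s^2})^{-1}>s^{-2}$. So the sum is positive. Also $\psi$ is positive near $0$ and at $1$. If $F_{\min}<0$, then $\psi$ takes negative values. It therefore has exactly two zeros, and the larger is the only minimizer of $F$. This proves item a.

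For item b., the change of variables $y=Nx$ turns the Hamiltonian into $N^2H_N$, with
\[
L=N^2/\rho_0,\qquad\rho=\rho_0/N,\qquad T=\tau/\log N.
\]
Condition \eqref{eq:standing} holds. Take $\mu=T\log\rho$, which tends to $-\tau$. By \eqref{eq:crude}, $T\log\Xi_\mu=o(N)$. So \eqref{eq:split} and \eqref{eq:gc} give
\[
\cF(\Gamma_N)/N\ge\E\Big[\big(\cE(\sigma_X)-e(a_X)\big)-\frac{g^2a_X^3}{48}-\tau(1-a_X)\Big]-o(1).
\]
The function $-g^2a^3/48-\tau(1-a)$ is strictly concave on $[0,1]$, so it is minimized only at endpoints. With Lemma \ref{lem:hartree}(i), this gives the lower bound $-\max\{g^2/48,\tau\}$.

Product states give $\limsup\cF(\Gamma_N)/N\le-g^2/48$. The inequalities
\[
Z_N(g)\ge Z_N(0)\ge\frac{(\tr e^{-\beta h})^N}{N!}\ge\big(\rho^{-1}\sqrt{T/4\pi}\big)^N
\]
give $\limsup\cF(\Gamma_N)/N\le-\tau$. So the bounds match. It follows that $\cE(\sigma_X)-e(a_X)\to0$ in probability, that $a_X\to1$ if $\tau<g^2/48$, and that $a_X\to0$ if $\tau>g^2/48$. Lemma \ref{lem:hartree}(ii), with $A=\{1\}$ or $A=\{0\}$, and \eqref{eq:emp} complete the proof.
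\end{proof}

\subsection{The ideal gas in dimension $d\ge3$}
The state $\Gamma_N^0$ is diagonal in the occupation number basis. Let $\bar n_p=(e^{\beta|p|^2}-1)^{-1}$ for $p\ne0$. The numbers $(n_p)_{p\ne0}$ are distributed as independent geometric variables with means $\bar n_p$, conditioned on the decreasing event $\sum_{p\ne0}n_p\le N$. By Harris' inequality \cite{Har}, this conditioning lowers the expectation of every nonnegative increasing function. Since $n_0\le N$, for every finitely supported family of nonnegative integers $(k_p)$ we get
\begin{equation}\label{eq:dom}
\Big\la\prod_p(b_p^*)^{k_p}b_p^{k_p}\Big\ra_0\le N^{k_0}\prod_{p\ne0}k_p!\,\bar n_p^{k_p}.
\end{equation}
We also use $|p|^2\bar n_p\le T$ and $\sum_{p\ne0}\bar n_p\le CL^d$. The latter needs $d\ge3$.

\begin{proof}[Proof of Lemma \ref{lem:moments}]
We compare with a Cox process, as in Macchi's description of boson point processes \cite{Mac}. Let $z_0$ be uniform on the circle of radius $\sqrt N$, and let $z_p$, $p\ne0$, be complex Gaussians of variance $\bar n_p$, all independent. Put $\phi=\sum_pz_p\varphi_p$. The right side of \eqref{eq:dom} equals $\E\prod_p|z_p|^{2k_p}$.

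Let $b(x)=\sum_p\varphi_p(x)b_p$, and expand $b(x_1)\cdots b(x_l)=\sum_{\mathbf k}c_{\mathbf k}\prod_pb_p^{k_p}$. The product $\phi(x_1)\cdots\phi(x_l)$ has the same coefficients in the variables $z_p$. Distinct monomials are orthogonal in both settings. So the $l$-point correlation function of $\Gamma_N^0$ satisfies
\[
\sum_{\mathbf k}|c_{\mathbf k}|^2\Big\la\prod_p(b_p^*)^{k_p}b_p^{k_p}\Big\ra_0\le\E\prod_{i=1}^l|\phi(x_i)|^2.
\]
Partition $\Lambda$ into at most $L^d$ congruent cubes $B_j$ with side in $[r_0,2r_0]$, and let $N_j$ count the particles in $B_j$. Given $\phi$, let $\tilde N_j$ be independent Poisson variables with means $\lambda_j=\int_{B_j}|\phi|^2$. The polynomial $(\sum_jN_j^3)^m$ is a combination, with nonnegative coefficients, of products of falling factorials of the $N_j$. Hence
\begin{equation}\label{eq:cox}
\Big\la\Big(\sum_jN_j^3\Big)^m\Big\ra_0\le\E\Big(\sum_j\tilde N_j^3\Big)^m.
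\end{equation}

We have $\E[2^{\tilde N_j-2\lambda_j}|\phi]=e^{(1-2\log2)\lambda_j}\le1$. So $\bP(\tilde N_j>2\lambda_j+t\,|\,\phi)\le e^{-t/2}$ for $t\ge0$. We may therefore couple the $\tilde N_j$ with independent standard complex Gaussians $\zeta_j$ so that $\tilde N_j\le2\lambda_j+2|\zeta_j|^2$. Write $\phi'=\phi-z_0\varphi_0$. By H\"older's inequality,
\[
\sum_j\tilde N_j^3\le C\big(N+\|\phi'\|_{L^6}^6+\|\zeta\|_{\ell^6}^6\big).
\]
Both norms on the right have mean at most $CN^{1/6}$, since $\E|\phi'(x)|^2\le C$.

Both are also Lipschitz functions of a standard Gaussian vector, with bounded Lipschitz constant. This is clear for $\zeta$. For $\phi'$, let $\xi\in\ell^2$ and $u=\sum_{p\ne0}\bar n_p^{1/2}\xi_p\varphi_p$. The Cauchy--Schwarz inequality gives $\|u\|_\infty\le C\|\xi\|_{\ell^2}$. The Sobolev inequality for functions of mean zero, whose constant does not depend on $L$, gives $\|u\|_{2d/(d-2)}\le C\|\nabla u\|_2\le C\|\xi\|_{\ell^2}$. Since $2d/(d-2)\le6$, interpolation yields $\|u\|_6\le C\|\xi\|_{\ell^2}$.

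By Gaussian concentration \cite{Led}, the $L^{6m}(\bP)$ norm of each of the two random variables is at most $C(N^{1/6}+\sqrt m)$. So the $m$-th root of the right side of \eqref{eq:cox} is at most $C(N+m^3)$. Finally, interacting particles lie in equal or adjacent cubes, and $\sum_jN_j=N$. Hence
\[
V_N^2\le\frac C{N^2}\Big(\sum_jN_j^2\Big)^2\le\frac CN\sum_jN_j^3,
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:variance}]
Let $U=\sum_{p\ne0}n_p^2$. By \eqref{eq:dom},
\begin{equation}\label{eq:U}
\la U\ra_0\le\sum_{p\ne0}(2\bar n_p^2+\bar n_p)\le CL^2N=o(N^2).
\end{equation}
With $\hat v(r)=\int v(x)e^{-ir\cdot x}dx$, we have
\[
V_N=\frac1{2NL^d}\sum_{p,q,r}\hat v(r)\,b^*_{p+r}b^*_{q-r}b_qb_p=V'+V'',
\]
where $V'$ is the part that is diagonal in the occupation number basis. The variance of $V_N$ is $\Var V'+\la(V'')^2\ra_0$.

\emph{The diagonal part.} We have
\[
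V'=\frac1{2NL^d}\Big[\hat v(0)\big(N(N-1)-n_0^2-U\big)+\int v(x)\Big|\sum_pn_pe^{ip\cdot x}\Big|^2dx\Big].
\]
S\"ut\H o \cite{Suto} proved that $\Cov(n_p,n_q)\le0$ for $p\ne q$ in the canonical ideal Bose gas. Also $\sum_q\Cov(n_p,n_q)=0$. For real $t_p$ with $|t_p|\le1$, it follows that
\[
\Var\Big(\sum_pt_pn_p\Big)=\frac12\sum_{p\ne q}|\Cov(n_p,n_q)|(t_p-t_q)^2\le4\sum_{p\ne0}\Var n_p\le4\la U\ra_0.
\]
So the bounded variables $n_0/N$ and $N^{-1}\sum_pn_pe^{ip\cdot x}$ have variance $o(1)$, uniformly in $x$. By \eqref{eq:U}, the bounded variable $U/N^2$ tends to zero in mean. Hence $\Var V'\to0$.

\emph{The off-diagonal part.} Put $p'=p+r$ and $q'=q-r$. In $V''$ we have $\{p',q'\}\ne\{p,q\}$. Since $p'+q'=p+q$, these two sets are then disjoint. Let $|\mathbf n\ra$ be a basis vector. At most four triples $(p,q,r)$ map it to nonzero multiples of any given basis vector. Therefore
\[
\big\|V''|\mathbf n\ra\big\|^2\le\frac1{N^2L^{2d}}\sum{}'\,|\hat v(r)|^2\,n_pn_q(n_{p'}+2)(n_{q'}+2),
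\]
where the sum runs over the triples in $V''$. For the terms with $p',q'\ne0$, use $(n_{p'}+2)(n_{q'}+2)\le n_{p'}^2+n_{q'}^2+8$ and sum over $r$ first. They contribute at most
\[
N^2\big(2\|v\|_1^2U+8L^d\|v\|_2^2\big)
\]
to the sum. If $p'=0$ or $q'=0$, then $p,q\ne0$, and the other outgoing momentum is $p+q$. By the Cauchy--Schwarz inequality, the sum of $n_pn_q$ over nonzero $p,q$ with given $p+q$ is at most $U$. So these terms contribute at most
\[
2\|v\|_1^2(N+2)\sum_{p,q\ne0}n_pn_q(n_{p+q}+2)\le CN(NU+2N^2).
\]
Altogether $\la(V'')^2\ra_0\le C(\la U\ra_0+N)/N^2$, which tends to zero by \eqref{eq:U}.
\end{proof}

\section{Future work and open questions}
\begin{enumerate}
\item \textbf{The critical window.} We do not determine the weights of the phases at $g=g_c(T)$. This would need the partition function of the soliton phase up to a factor $1+o(1)$. Such an expansion should also give the specific heat peak of order $N^2$ observed in \cite{Weiss}.
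\item \textbf{Uniqueness of the soliton mass.} For general $v$, we prove that $\sM$ is a single point only outside a countable set of temperatures. Are there potentials with further first-order transitions inside the soliton phase?
\item \textbf{Low dimensions.} We expect the trace norm convergence in Theorem \ref{thm:main}b to hold for $d\le2$ as well. Our proof of Lemma \ref{lem:moments} does not apply there.
\item \textbf{Traps.} Weiss conjectures that the transition persists in a weak harmonic trap, the setting of \cite{DHCO}. We have treated only the torus.
\end{enumerate}

\end{document}
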